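\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{innercustomth}{Theorem}
\newenvironment{customth}[1]
  {\renewcommand\theinnercustomth{#1}\innercustomth}
  {\endinnercustomth}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rbar}{\overline{R}}
\DeclareMathOperator{\End}{End}

\title[Direct summands of direct sums of lattices]{Direct Summands of Direct Sums of Lattices over Domains of Krull Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an $h$-local domain of Krull dimension one. \'Alvarez, Herbera and P\v r\'\i hoda found two conditions on the localizations of $R$ that are necessary for the direct sums of finitely generated torsion-free $R$-modules to be closed under direct summands. They showed that these conditions are sufficient for three families of domains.

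We give a short and elementary proof of their theorem, and of its local version. Necessity comes from one explicit idempotent, and sufficiency from moving a subspace by unipotent linear maps. The argument shows that the two conditions are sufficient for every $h$-local domain of Krull dimension one.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $R$ be a commutative domain with field of fractions $Q$ and integral closure $\Rbar$. By a \emph{lattice} we mean a finitely generated torsion-free $R$-module, and $\F_R$ stands for the class of all direct sums of lattices. This note is concerned with the domains for which every direct summand of a module in $\F_R$ lies again in $\F_R$.

The problem comes from integral representation theory, where it was studied for orders over Dedekind domains by Butler, Campbell and Kov\'acs \cite{BCK} and by Rump \cite{Rump}. P\v r\'\i hoda \cite{P} considered it for one-dimensional noetherian domains with module-finite normalization. \'Alvarez, Herbera and P\v r\'\i hoda \cite{AHP} then treated one-dimensional domains that need not be noetherian. To state their local result, let us say that a domain \emph{satisfies} (LE) if the endomorphism ring of each of its indecomposable lattices is local.

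\begin{customth}{A}\label{A} \emph{(\cite[Theorem A]{AHP})}
For a local domain $R$ of Krull dimension $1$, the class $\F_R$ is closed under direct summands exactly when $R$ satisfies \emph{(LE)}. For noetherian $R$, this happens exactly when $\Rbar$ is local.

Under \emph{(LE)}, each $M\in\F_R$ has a decomposition $M=\bigoplus_{i\in I}N_i$ into lattices with local endomorphism rings, unique up to isomorphism. Each direct summand of $M$ is isomorphic to $\bigoplus_{i\in J}N_i$ for some $J\subseteq I$.
\end{customth}

A domain of Krull dimension $1$ is \emph{$h$-local} when each of its non-zero elements lies in only finitely many maximal ideals. For these domains we prove the following.

\begin{customth}{B}\label{B}
For an $h$-local domain $R$ of Krull dimension $1$, the following are equivalent:
\begin{itemize}
\item[(i)] $\F_R$ is closed under direct summands;
\item[(ii)] for each lattice $X$, all direct summands of $X^{(\omega)}$ belong to $\F_R$;
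\item[(iii)] $R$ has the two properties below:
\begin{itemize}
\item[(1)] for each maximal ideal $\fm$, the class $\F_{R_\fm}$ is closed under direct summands;
\item[(2)] there is at most one maximal ideal $\fm$ for which $R_\fm$ has a finitely generated ideal that is not two-generated.
\end{itemize}
\end{itemize}
If they hold, then $\F_{\Rbar}$ is also closed under direct summands.
\end{customth}

This contains the main theorem of \cite{AHP}, which is Theorem~B there. That paper proves $(i)\Rightarrow(ii)\Rightarrow(iii)$ and the assertion on $\Rbar$. It obtains $(iii)\Rightarrow(i)$ when $R$ is integrally closed, when $R$ is semilocal noetherian, and when $R$ is noetherian with module-finite normalization. In the sequel \cite{AHP2}, the same authors characterize the domains satisfying $(ii)$, by means of the theory of relatively big projective modules. We have not found $(iii)\Rightarrow(i)$ in the literature without additional hypotheses. The remaining theorem of \cite{AHP}, Theorem~C on the genus, is a separate statement, which we neither use nor reprove.

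In \cite{AHP}, necessity is obtained by passing to projective modules over endomorphism rings. The proof uses the lifting theorem modulo trace ideals of \cite{HP}, and Package Deal Theorems in the style of \cite{LO} for modules and for trace ideals. Sufficiency is proved case by case. The noetherian cases rely on Rush's structure theorem \cite{Rush} and on an isomorphism criterion for modules in the same genus. None of these tools is needed below, as we now explain.

In Section~\ref{s:split} we write down an idempotent that splits a given endomorphism modulo the maps factoring through a lattice $N$. The formula is a form of the Eilenberg swindle, akin to the splitting of idempotents by countable sums in \cite{BN}. It replaces the lifting theorem, and both (1) and (2) are deduced from it. Section~\ref{s:endo} applies it with $N=R$ to obtain (LE) for the localizations.

Section~\ref{s:local} proves Theorem~\ref{A}. The conductor argument used there is a shortened form of one in \cite{P,AHP}. We also show, by one step of Gaussian elimination, that lattices are direct sums of rank-one modules over a local domain with local integral closure and two-generated finitely generated ideals. For noetherian rings this is due to Bass \cite{Bass}, Borevich and Faddeev \cite{BF}, and Rush \cite{Rush}. The idea of working with cyclic submodules of $\Rbar/R$ comes from \cite{BF}. The non-noetherian case, without the assumption on $\Rbar$, is raised as a question in \cite{AHP}.

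Section~\ref{s:summands} contains a single argument for sufficiency. A finite-dimensional subspace cuts out a direct summand at almost all maximal ideals, and we remove the exceptions one at a time by unipotent maps. This is an elementary instance of the idea behind strong approximation for $\mathrm{SL}_n$.

Theorem~\ref{B} is proved in Section~\ref{s:global}. As in \cite{P,AHP}, property (2) comes from comparing ranks at two maximal ideals, with the help of Bass' indecomposable module of rank two \cite{Bass}.

Besides basic commutative algebra, we use three classical theorems.
\begin{itemize}
\item (Kaplansky \cite[Theorem 1]{Kap}.) Direct sums of countably generated modules are closed under direct summands.
\item (Azumaya, Crawley--J\'onsson--Warfield \cite[Theorem 2.12, Corollary 2.55]{Fac}.) Let $M=\bigoplus_{i\in I}N_i$, where each $N_i$ is countably generated with local endomorphism ring. Then the decomposition of $M$ into indecomposables is unique up to isomorphism, and each direct summand of $M$ is isomorphic to $\bigoplus_{i\in J}N_i$ for some $J\subseteq I$. We refer to this as (CJW).
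\item (Krull--Akizuki \cite[Theorem 11.7]{Mat}.) The integral closure of a one-dimensional noetherian domain is a Dedekind domain.
\end{itemize}

\bigskip

From now on, $R$ is an $h$-local domain of Krull dimension $1$, and $\fm,\fn$ denote maximal ideals of $R$. A torsion-free module $M$ and its localizations are viewed inside the vector space $QM=M\otimes_RQ$, whose dimension is the \emph{rank} of $M$. By induction on the rank, a lattice is a finite direct sum of indecomposable ones. We clear denominators freely: if $G$ is a finitely generated $R$-submodule of $QM$, then $dG\subseteq M$ for some $0\ne d\in R$, and we may take $d\notin\fm$ if $G\subseteq M_\fm$.

\section{Splitting idempotents modulo a lattice}\label{s:split}

For a module $N$, we write $f\equiv_N g$ if $f-g$ factors through a direct sum of copies of $N$. This relation is compatible with sums, compositions and localization. If the source of $f-g$ is finitely generated, then finitely many copies of $N$ suffice.

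\begin{Lemma}\label{swindle}
Let $M$ and $N$ be lattices, and let $a\in\End_R(M)$ satisfy $a^2\equiv_N a$. Set $Y=M^{(\omega)}\oplus N^{(\omega)}$, and let $\iota$ and $\pi$ be the inclusion of, and the projection onto, the first copy of $M$. Then there is an idempotent $E\in\End_R(Y)$ with $E\equiv_N\iota a\pi$.
\end{Lemma}

\begin{proof}
Replacing $N$ by a finite power, we may write $a-a^2=\beta\alpha$ with $\alpha\colon M\to N$ and $\beta\colon N\to M$. Let $a,\alpha,\beta$ act coordinatewise on countable direct sums. Let $\sigma$ and $\tau$ be the right and left shifts of $M^{(\omega)}$, so that $\tau\sigma=1$ and $\sigma\tau=1-\iota\pi$ on $M^{(\omega)}$. Both shifts commute with $a$. Put
\[\varphi=(1-a)+\sigma a,\qquad \psi=(1-a)+\tau a.\]
Multiplying out, we get
\[\psi\varphi=1-(2-\sigma-\tau)\beta\alpha,\qquad \varphi\psi=\psi\varphi-\iota a^2\pi.\]
By the first equality, the maps
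\[\Phi=\begin{pmatrix}\varphi\\ \alpha\end{pmatrix}\colon M^{(\omega)}\to Y,\qquad
\Psi=\begin{pmatrix}\psi&(2-\sigma-\tau)\beta\end{pmatrix}\colon Y\to M^{(\omega)}\]
satisfy $\Psi\Phi=1$. Hence $E=1-\Phi\Psi$ is idempotent. View $E$ as a $2\times2$ matrix. Its upper left entry is $1-\varphi\psi\equiv_N\iota a^2\pi\equiv_N\iota a\pi$, and the other three entries have $N^{(\omega)}$ as source or as target.
\end{proof}

\begin{Prop}\label{dichotomy}
Let $M$ and $N$ be lattices such that all direct summands of $(M\oplus N)^{(\omega)}$ belong to $\F_R$, and let $a\in\End_R(M)$ satisfy $a^2\equiv_Na$. Then there is a lattice $L$ with the following property. Whenever $M_\fm$ is indecomposable and $\End_{R_\fm}(N_\fm)$ is local, there is $q\ge0$ such that either
\begin{itemize}
\item[(a)] $a_\fm\equiv_{N_\fm}0$ and $L_\fm\cong N_\fm^q$, or
\item[(b)] $a_\fm\equiv_{N_\fm}1$ and $L_\fm\cong M_\fm\oplus N_\fm^q$.
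\end{itemize}
\end{Prop}

\begin{proof}
Take $E$ as in Lemma~\ref{swindle}. Since $E(Y)\in\F_R$, it has a finitely generated direct summand $L$ containing $E\iota(M)$. Let $j\colon L\to Y$ be the inclusion, and let $p\colon Y\to L$ be $E$ followed by a projection onto $L$. Then $pj=1$ and $jp\iota=E\iota$. Moreover $j=Ej\equiv_N\iota a\pi j$, whence $\iota\pi j\equiv_N j$. So $u=p\iota\colon M\to L$ and $v=\pi j\colon L\to M$ satisfy
\[vu=\pi E\iota\equiv_N a,\qquad uv=p\iota\pi j\equiv_N 1.\]

Now fix $\fm$ as in the statement, and write $\equiv$ for $\equiv_{N_\fm}$. Decompose $L_\fm=L_0\oplus N_\fm^q$ with $q$ as large as possible. The components $u_0\colon M_\fm\to L_0$ and $v_0\colon L_0\to M_\fm$ of $u_\fm$ and $v_\fm$ satisfy $v_0u_0\equiv a_\fm$ and $u_0v_0\equiv 1$. If $L_0=0$, we are in case (a).

Suppose that $L_0\neq0$, and write $u_0v_0=1-gh$ with $h\colon L_0\to N_\fm^k$ and $g\colon N_\fm^k\to L_0$. As $L_0$ has no direct summand isomorphic to $N_\fm$, all entries of the matrix $hg$ are non-units of the local ring $\End_{R_\fm}(N_\fm)$. Therefore $1-hg$ is invertible. So is $1-gh$, with inverse $1+g(1-hg)^{-1}h$. Thus $v_0$ is a split monomorphism into the indecomposable module $M_\fm$, hence an isomorphism. Finally $a_\fm\equiv v_0(u_0v_0)v_0^{-1}\equiv1$, and we are in case (b).
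\end{proof}

\section{Endomorphism rings of lattices}\label{s:endo}

Recall that a commutative ring of Krull dimension $0$ with finitely many maximal ideals is the product of its localizations at them. This applies to $R/dR$ for $d\ne0$, and to every commutative module-finite algebra over $R/dR$. We draw two consequences.

\begin{Lemma}\label{crt}
Given $0\ne d\in R$ and $\fm$, there is $\varepsilon\in R$ such that $\varepsilon-1\in dR_\fm$ and $\varepsilon\in dR_\fn$ for all $\fn\ne\fm$.
\end{Lemma}

\begin{proof}
Choose a preimage of the element of $R/dR\cong\prod_\fn R_\fn/dR_\fn$ whose coordinate is $1$ at $\fm$ and $0$ elsewhere.
\end{proof}

\begin{Lemma}\label{nonlocal}
Let $M$ be a non-zero lattice such that $\End_{R_\fm}(M_\fm)$ is not local, and let $0\ne d\in\fm$. Then there is $a\in\End_R(M)$ such that $a-a^2\in d\End_R(M)$ and neither $aM_\fm$ nor $(1-a)M_\fm$ is contained in $\fm M_\fm$.
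\end{Lemma}

\begin{proof}
Choose $f\in\End_{R_\fm}(M_\fm)$ such that neither $f$ nor $1-f$ is invertible. Write $f=g/s$ with $g\in\End_R(M)$ and $s\in R\setminus\fm$. The commutative ring $C=R[g]$ is module-finite over $R$ by the Cayley--Hamilton theorem, and $C_\fm=R_\fm[f]$ is not local. So $C$ has two different maximal ideals $P$ and $P'$ lying over $\fm$. They correspond to different local factors of $C/dC$. Hence there is $a\in P$ with $1-a\in P'$ and $a-a^2\in dC$.

If $(1-a)M_\fm\subseteq\fm M_\fm$, then $M_\fm=aM_\fm+\fm M_\fm=PM_\fm$. This is impossible, because $M_\fm$ is a faithful finitely generated $C_\fm$-module. The same argument with $P'$ shows that $aM_\fm\not\subseteq\fm M_\fm$.
\end{proof}

\begin{Prop}\label{LE}
Assume that, for each lattice $X$, all direct summands of $X^{(\omega)}$ belong to $\F_R$. Then $R_\fm$ satisfies \emph{(LE)} for every $\fm$.
\end{Prop}

\begin{proof}
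Every $R_\fm$-lattice has the form $M_\fm$ for an $R$-lattice $M$. Suppose that $M_\fm$ is indecomposable and that its endomorphism ring is not local. Then $M_\fm\not\cong R_\fm$, so every homomorphism $M_\fm\to R_\fm$ has image in $\fm R_\fm$. Consequently, an endomorphism of $M_\fm$ that factors through a free module has image in $\fm M_\fm$.

Choose a free submodule $F\subseteq M$ of full rank, and $0\ne d\in\fm$ with $dM\subseteq F$. Then $d\cdot1_M\equiv_R0$, so the endomorphism $a$ given by Lemma~\ref{nonlocal} satisfies $a^2\equiv_Ra$. By Proposition~\ref{dichotomy} with $N=R$, either $a_\fm$ or $1-a_\fm$ factors through a free module. Its image then lies in $\fm M_\fm$, contrary to the choice of $a$.
\end{proof}

\section{The local case}\label{s:local}

In this section $R$ is local, with maximal ideal $\fm$. The first lemma and its proof are taken from \cite[\S3]{AHP}.

\begin{Lemma}\label{closure}
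If $R$ satisfies \emph{(LE)}, then so does $\Rbar$. In particular, $\Rbar$ is local.
\end{Lemma}

\begin{proof}
Let $X=\sum_{i=1}^r\Rbar x_i$ be an indecomposable $\Rbar$-lattice, and let $f\in\End_{\Rbar}(X)$. Write $f(x_i)=\sum_jc_{ij}x_j$ with $c_{ij}\in\Rbar$, and let $T$ be the $R$-algebra generated by the $c_{ij}$. Then $X_0=\sum_iTx_i$ is an $R$-lattice and $f(X_0)\subseteq X_0$. A decomposition $X_0=X'\oplus X''$ gives $X=\Rbar X'\oplus\Rbar X''$, so $X_0$ is indecomposable. Hence $f$ or $1-f$ is an automorphism of $X_0$, and therefore of $X=\Rbar X_0$. For the last assertion, take $X=\Rbar$.
\end{proof}

Suppose that $\Rbar$ is a valuation domain, and let $X$ be an $R$-lattice of rank $n$. Then $\Rbar X$ is a free $\Rbar$-module, and by Nakayama's Lemma it has a basis contained in $X$. Using this basis, we may assume that
\begin{equation}\label{sandwich}
R^n\subseteq X\subseteq\Rbar^{\,n}.
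\end{equation}

\begin{Prop}\label{valuation}
If $\Rbar$ is a valuation domain, then $R$ satisfies \emph{(LE)}.
\end{Prop}

\begin{proof}
Let $X$ be an indecomposable lattice as in \eqref{sandwich}. The coordinates of a finite generating set of $X$ generate a module-finite $R$-algebra $T\subseteq\Rbar$. It is local because $\Rbar$ is, and $R^n\subseteq X\subseteq T^n$. In particular $\End_R(X)\subseteq M_n(T)$. Choose $0\ne d\in\fm$ with $dT\subseteq\fm$. Then every matrix in $dM_n(T)$ maps $X$ into $\fm R^n\subseteq\fm X$.

Suppose that $\End_R(X)$ is not local, and take $a$ as in Lemma~\ref{nonlocal}. Modulo $d$, the matrix $a$ is an idempotent over the local ring $T/dT$, so it is conjugate to a diagonal matrix of zeros and ones. Lifting the conjugating matrix to $\mathrm{GL}_n(T)$, we find an idempotent $e\in M_n(T)$ with $e-a\in dM_n(T)$. Then $eX\subseteq X$, so $e$ is $0$ or $1$. Hence $a$ or $1-a$ maps $X$ into $\fm X$, a contradiction.
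\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $\F_R$ is closed under direct summands, then (LE) holds by Proposition~\ref{LE}. The converse and the second paragraph of the theorem follow from (CJW). By Lemma~\ref{closure}, (LE) implies that $\Rbar$ is local. Conversely, if $R$ is noetherian and $\Rbar$ is local, then $\Rbar$ is a discrete valuation ring by the Krull--Akizuki theorem, and Proposition~\ref{valuation} applies.
\end{proof}

The next result is where property (2) enters the proof of sufficiency. Its first assertion is well known, cf.\ \cite[Proposition III.1.11]{FS}.

\begin{Prop}\label{twogen}
Assume that $\Rbar$ is local and that all finitely generated ideals of $R$ are two-generated. Then $\Rbar$ is a valuation domain, and every indecomposable $R$-lattice has rank one.
\end{Prop}

\begin{proof}
By the hypothesis and Nakayama's Lemma, among any three elements of $Q$ there is one that is an $R$-linear combination of the other two.

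Apply this to $1,q,q^2$, where $0\ne q\in Q$. If $q^2\in R+Rq$, then $q\in\Rbar$. If $1\in Rq+Rq^2$, then $q^{-1}\in\Rbar$. Otherwise $q=r+sq^2$ with $r,s\in R$. Then $t=sq$ satisfies $t^2-t+rs=0$, so $t\in\Rbar$, and one of $t$, $1-t$ is a unit of $\Rbar$. Accordingly, $q^{-1}=s/t\in\Rbar$ or $q=r/(1-t)\in\Rbar$. Thus $\Rbar$ is a valuation domain.

Next apply it to $1,y,z$, where $y,z\in\Rbar$. In a relation $1=ry+sz$ with $r,s\in R$, one of $r,s$ must be a unit, since $\fm\Rbar\ne\Rbar$. So in all cases $y\in R+Rz$ or $z\in R+Ry$. That is, the cyclic submodules of $\Rbar/R$ form a chain.

Let $X$ be a non-zero lattice as in \eqref{sandwich}. Among the coordinates of a finite generating set of $X$, choose $y$ with $S=R+Ry$ largest, so that $X\subseteq S^n$. We may assume that $y$ is the first coordinate of some $x\in X$. Then $x\equiv yw\pmod{R^n}$ for a vector $w=(1,r_2,\dots,r_n)\in R^n$. Both $w$ and $yw$ lie in $X$, so $Sw\subseteq X$. The map $(z_1,\dots,z_n)\mapsto z_1w$ is a retraction of $X$ onto $Sw$, which is therefore a direct summand of rank one.
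\end{proof}

\section{From local to global direct summands}\label{s:summands}

We return to an arbitrary $h$-local domain $R$ of Krull dimension $1$. Throughout this section, $Y=\bigoplus_{i\in I}X_i$ is a direct sum of lattices and $A$ is a direct summand of $Y$. By a \emph{subspace} we mean a finite-dimensional $Q$-subspace of $QA$. Each subspace is contained in $QX$ for some finite subsum $X$ of $Y$.

\begin{Def}
A subspace $W$ \emph{splits at} $\fm$ if $W\cap A_\fm$ is a direct summand of $A_\fm$.
\end{Def}

\begin{Lemma}\label{subspaces}
Let $W$ be a subspace.
\begin{itemize}
\item[(i)] Every linear map from $W$ to a subspace $D$ extends to a linear map $\theta\colon QA\to D$ such that $d\theta(A)\subseteq A$ for some $0\ne d\in R$.
\item[(ii)] $W$ splits at all but finitely many maximal ideals.
\item[(iii)] If $W$ splits at all maximal ideals, then $W\cap A$ is a finitely generated direct summand of $A$.
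\end{itemize}
\end{Lemma}

\begin{proof}
Fix a finite subsum $X$ of $Y$ with $W\subseteq QX$.

$(i)$. Extend the map to $QX$, and then by zero on the remaining $QX_i$. The image of $Y$ is a finitely generated $R$-submodule of $QA$, so we can clear denominators.

$(ii)$. Apply $(i)$ to the identity of $W$. If $d\notin\fm$, then $\theta$ is a retraction of $A_\fm$ onto $W\cap A_\fm$.

$(iii)$. Put $L=W\cap A\subseteq X$. For each $\fm$ there is a retraction $\rho$ of $Y_\fm$ onto $L_\fm=W\cap A_\fm$, and $s\rho(X)\subseteq L$ for some $s\in R\setminus\fm$. So the ideal
\[\{s\in R\mid s\cdot 1_L\text{ extends to a homomorphism }X\to L\}\]
lies in no maximal ideal, and hence contains $1$. Thus $L$ is a direct summand of $X$. It follows that $L$ is finitely generated and is a direct summand of $Y$, and so of $A$.
\end{proof}

\begin{Prop}\label{moving}
Let $x\in A$ and $n\ge1$. Assume that for each $\fm$ some $n$-dimensional subspace containing $x$ splits at $\fm$. Then some $n$-dimensional subspace containing $x$ splits at all maximal ideals.
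\end{Prop}

\begin{proof}
Among the $n$-dimensional subspaces containing $x$, choose $W$ for which the number of maximal ideals where it does not split is smallest. This number is finite by Lemma~\ref{subspaces}(ii). Suppose that $W$ does not split at $\fm$, and let $W'\ni x$ be an $n$-dimensional subspace that does.

Complete a basis of $U=W\cap W'$ to a basis of $W$ by $w_1,\dots,w_k$, and to a basis of $W'$ by $w_1',\dots,w_k'$. Together these vectors form a basis of $W+W'$. Let $D$ be the span of the vectors $w_i'-w_i$, and define $\theta\colon W+W'\to D$ by
\[\theta(U)=0,\qquad\theta(w_i)=\theta(w_i')=w_i'-w_i.\]
By Lemma~\ref{subspaces}(i), we can extend it to $\theta\colon QA\to D$ with $d\theta(A)\subseteq A$ and $0\ne d\in R$. As $\theta(D)=0$, we have $\theta^2=0$. So the maps $g_t=1+t\theta$, for $t\in Q$, satisfy
\[g_sg_t=g_{s+t},\qquad g_t(x)=x,\qquad g_1(W)=W'.\]
If $t\in dR_\fn$, then $g_t$ and its inverse $g_{-t}$ preserve $A_\fn$. In that case $g_t$ carries subspaces that split at $\fn$ to subspaces that split at $\fn$.

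Take $\varepsilon$ as in Lemma~\ref{crt} for $d$ and $\fm$, and consider
\[W''=g_\varepsilon(W)=g_{\varepsilon-1}(W').\]
This subspace has dimension $n$ and contains $x$. The first expression shows that it splits wherever $W$ does. The second shows that it also splits at $\fm$. This contradicts the choice of $W$.
\end{proof}

\begin{Th}\label{sufficient}
Assume that $R_\fm$ satisfies \emph{(LE)} for every $\fm$. Assume also that there is a maximal ideal $\fm_0$ such that, for $\fm\ne\fm_0$, all indecomposable $R_\fm$-lattices have rank one. Then $\F_R$ is closed under direct summands.
\end{Th}

\begin{proof}
We first show that each non-zero $x\in A$ lies in a finitely generated direct summand of $A$. If $A$ has finite rank, this is Lemma~\ref{subspaces}(iii) for $W=QA$. So assume that the rank is infinite.

By (CJW), every direct summand of $A_\fm$ is a direct sum of indecomposable $R_\fm$-lattices. In particular, $x$ lies in a direct summand $L(\fm)$ of $A_\fm$ of finite rank. By Lemma~\ref{subspaces}(ii), we may take $L(\fm)=Qx\cap A_\fm$ for almost all $\fm$, so these ranks can be chosen bounded. A complement of $L(\fm)$ in $A_\fm$ is an infinite direct sum of indecomposable lattices, and we are free to add finitely many of them to $L(\fm)$. Enlarge $L(\fm_0)$ in this way until its rank $n$ is at least that of every other $L(\fm)$. For $\fm\ne\fm_0$ the lattices available have rank one, so we can enlarge $L(\fm)$ to rank exactly $n$.

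Now $QL(\fm)$ is an $n$-dimensional subspace containing $x$. It splits at $\fm$, because $QL(\fm)\cap A_\fm=L(\fm)$. Proposition~\ref{moving} and Lemma~\ref{subspaces}(iii) give the required direct summand of $A$.

To prove that $A\in\F_R$, we may assume by Kaplansky's theorem that $A$ is generated by a sequence $x_1,x_2,\dots$. What we have just shown applies to every direct summand of $A$. Starting with $A_0=A$, we can therefore choose decompositions $A_{k-1}=L_k\oplus A_k$, where $L_k$ is a lattice containing the $A_{k-1}$-component of $x_k$. Then $x_k\in L_1\oplus\dots\oplus L_k$, and so $A=\bigoplus_{k\ge1}L_k$.
\end{proof}

\section{The global characterization}\label{s:global}

It remains to obtain property (2). We use Bass' module of rank two at two maximal ideals simultaneously.

\begin{Lemma}\label{ranktwo}
Let $\fm_1\ne\fm_2$, and suppose that each $R_{\fm_i}$ has a finitely generated ideal that is not two-generated. Then there is a lattice $N$ of rank $2$ such that $N_{\fm_1}$ and $N_{\fm_2}$ are indecomposable.
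\end{Lemma}

\begin{proof}
If all three-generated ideals of a ring are two-generated, then by induction so are all its finitely generated ideals. Hence there are $c_1,c_2\in R^3$ such that the ideal $I_i$ of $R_{\fm_i}$ generated by the entries of $c_i$ is not two-generated. Choose $0\ne d\in R\cap\fm_1I_1\cap\fm_2I_2$. By Lemma~\ref{crt}, there is $c\in R^3$ with $c\equiv c_i\pmod{dR_{\fm_i}^3}$ for $i=1,2$. By Nakayama's Lemma, the entries of $c$ generate both $I_1$ and $I_2$.

Let $N$ be the image of $R^3$ in $Q^3/Qc$, a lattice of rank $2$. Suppose that $N_{\fm_i}$ is a direct sum of two non-zero modules. Their minimal numbers of generators add up to at most $3$, so one of them is cyclic, hence isomorphic to $R_{\fm_i}$. We obtain a surjection $R_{\fm_i}^3\to R_{\fm_i}$ vanishing on $c$. This is a linear relation among the entries of $c$ in which some coefficient is a unit. Then $I_i$ is two-generated, a contradiction.
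\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The implication $(i)\Rightarrow(ii)$ is trivial.

$(ii)\Rightarrow(iii)$. By Proposition~\ref{LE} every $R_\fm$ satisfies (LE), so (1) follows from Theorem~\ref{A}. Suppose that (2) fails, and take $\fm_1$, $\fm_2$ and $N$ as in Lemma~\ref{ranktwo}. For $i=1,2$, the module $N_{\fm_i}$ has a local endomorphism ring and no non-zero free direct summand. The latter implies that, for $r\in R$,
\begin{equation}\label{trace}
r\cdot 1_{R_{\fm_i}}\equiv_{N_{\fm_i}}0\quad\Longrightarrow\quad r\in\fm_i.
\end{equation}

Choose a non-zero element $d$ in the image of a homomorphism $N\to R$. Then $d\cdot1_R\equiv_N0$, so $d\in\fm_1\cap\fm_2$ by \eqref{trace}. Let $\varepsilon$ be given by Lemma~\ref{crt} for $d$ and $\fm_1$. Then $\varepsilon\notin\fm_1$ and $1-\varepsilon\notin\fm_2$. Also $\varepsilon-\varepsilon^2\in dR$, since this holds at each maximal ideal. So we can apply Proposition~\ref{dichotomy} to $M=R$ and $a=\varepsilon$. By \eqref{trace}, case (a) is excluded at $\fm_1$ and case (b) is excluded at $\fm_2$. The resulting lattice $L$ therefore satisfies
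\[L_{\fm_1}\cong R_{\fm_1}\oplus N_{\fm_1}^{q_1},\qquad L_{\fm_2}\cong N_{\fm_2}^{q_2}.\]
Its rank is both $1+2q_1$ and $2q_2$, which is absurd.

$(iii)\Rightarrow(i)$. Let $\fm_0$ be the exceptional maximal ideal in (2), or any maximal ideal if there is no exception. By (1) and Theorem~\ref{A}, every $R_\fm$ satisfies (LE). By Lemma~\ref{closure}, its integral closure $\overline{R_\fm}$ is local. For $\fm\ne\fm_0$, Proposition~\ref{twogen} then shows that indecomposable $R_\fm$-lattices have rank one. Now apply Theorem~\ref{sufficient}.

Finally, assume that the equivalent conditions hold, and keep the notation $\fm_0$. The domain $\Rbar$ has Krull dimension $1$. Since $\Rbar\otimes_RR_\fm=\overline{R_\fm}$ is local, exactly one maximal ideal of $\Rbar$ lies over each $\fm$, and the localization of $\Rbar$ at it is $\overline{R_\fm}$. Every non-zero ideal of $\Rbar$ contains a non-zero element of $R$, so $\Rbar$ is $h$-local. Each $\overline{R_\fm}$ satisfies (LE) by Lemma~\ref{closure}. For $\fm\ne\fm_0$ it is a valuation domain by Proposition~\ref{twogen}, so its lattices are free. Theorem~\ref{sufficient}, applied to $\Rbar$, shows that $\F_{\Rbar}$ is closed under direct summands.
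\end{proof}

\end{document}
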